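\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Li}{\mathcal L_1}
\newcommand{\Lj}{\mathcal L_2}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{vol}
\title[Sums of two linear transformations]
{A short proof of the error term for sums of two linear transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Yan recently showed that if $\mathcal L_1,\mathcal L_2$ are irreducible
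and coprime integer $d\times d$ matrices, then all finite nonempty sets
$A\subseteq\Z^d$ satisfy
\[
 |\mathcal L_1A+\mathcal L_2A|
 \ge \bigl(|\det\mathcal L_1|^{1/d}+|\det\mathcal L_2|^{1/d}\bigr)^d|A|
 -O\bigl(|A|^{1-1/d}\bigr).
\]
We give a short proof that uses neither Freiman's theorem nor any earlier
bound for sums of dilates or of linear transformations. The only results
quoted are the Brunn--Minkowski inequality, the Pl\"unnecke--Ruzsa
inequality and Macaulay's degree bound.
\end{abstract}
\maketitle

\section{Introduction}

The sumset of two subsets $A,B$ of a vector space is
\[
 A+B=\{a+b:a\in A,\ b\in B\}.
\]
The image of $A$ under a linear transformation $\mathcal L$ is denoted by
$\mathcal LA$, and the number of elements of a finite set $A$ by $|A|$.
Linear transformations of $\Z^d$ are treated as integer matrices, so they
also act on $\Q^d$.

In dimension one, the smallest possible size of
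$\mathcal L_1A+\cdots+\mathcal L_kA$ is well understood. For integers
$\lambda_1,\ldots,\lambda_k$ without a common factor and finite
$A\subseteq\Z$, Bukh \cite{Bukh} obtained
\[
 |\lambda_1\cdot A+\cdots+\lambda_k\cdot A|
 \ge(|\lambda_1|+\cdots+|\lambda_k|)|A|-o(|A|),
\]
where $\lambda\cdot A=\{\lambda a:a\in A\}$. The error is in fact bounded.
This was shown by Balog and Shakan \cite{BS} for two positive
coefficients and by Shakan \cite{Shakan} in general.

In higher dimensions two hypotheses are needed, both introduced by Conlon
and Lim \cite{CL}. Integer $d\times d$ matrices
$\mathcal L_1,\ldots,\mathcal L_k$ are \emph{irreducible} if no two
subspaces $U,V\subseteq\Q^d$ with $0<\dim U=\dim V<d$ satisfy
$\mathcal L_iU\subseteq V$ for every $i$. They are \emph{coprime} if
$|\det P\det Q|\ge1$ for all $P,Q\in\mathrm{GL}_d(\Q)$ that make every
$P\mathcal L_iQ$ integral. With these hypotheses, a conjecture of Bukh
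takes the following form.

\begin{conjecture}[{\cite[Conjecture 1.4]{CL}}]\label{conj:CL}
If $\mathcal L_1,\ldots,\mathcal L_k$ are irreducible and coprime, then
finite sets $A\subseteq\Z^d$ satisfy
\[
 |\mathcal L_1A+\cdots+\mathcal L_kA|
 \ge\Bigl(\sum_{i=1}^k|\det\mathcal L_i|^{1/d}\Bigr)^d|A|-o(|A|).
\]
\end{conjecture}

Conlon and Lim settled the case $k=2$, with a power saving.

\begin{theorem}[{\cite[Theorem 1.5]{CL}}]\label{thm:CL}
For $k=2$, Conjecture~\ref{conj:CL} holds with error term
$O(|A|^{1-\sigma})$, for some $\sigma>0$ depending on $\Li,\Lj$.
\end{theorem}

For further results, see \cite{LBJM} on several transformations and
\cite{Algebraic} on the optimal leading coefficient. Conlon and Lim
\cite[Conjecture 6.2]{CL} predicted that one can take $\sigma=1/d$, and
Yan \cite{Yan} proved this. Our purpose is to give a simpler proof of
Yan's theorem.

\begin{theorem}\label{thm:main}
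Let $\Li,\Lj$ be irreducible and coprime integer $d\times d$ matrices,
and put $p=|\det\Li|$ and $q=|\det\Lj|$. Then every finite nonempty set
$A\subseteq\Z^d$ satisfies
\[
 |\Li A+\Lj A|\ge(p^{1/d}+q^{1/d})^d|A|-O_{d,p,q}\bigl(|A|^{1-1/d}\bigr).
\]
\end{theorem}

We know of two earlier proofs. The one in \cite{Yan} starts from
Theorem~\ref{thm:CL} and improves the exponent repeatedly. It also uses
the lattice lemmas of \cite[Section 4]{CL}, the discrete
Brunn--Minkowski theorem of van Hintum, Keevash and Tiba \cite{VKT} and,
for $d=1$, Shakan's theorem. Both \cite{CL} and \cite{VKT} depend on
Freiman's theorem. The second proof, also by Yan \cite{YanSeveral},
covers any number of transformations, which ours does not. It combines
Freiman's theorem, the geometry of numbers, a Brascamp--Lieb inequality
and limits in a profinite group.

We replace this machinery by two observations. First, if $\Li A+\Lj A$
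is small, then every function on $A$ can be interpolated by a polynomial
of degree $O(|A|^{1/d})$. This yields the required discrete
Brunn--Minkowski inequality directly (Lemmas~\ref{lem:order}
and~\ref{lem:BM}). Second, if each set is split into residue classes
defined by its \emph{own} difference lattice, then the arithmetic of the
problem reduces to one comparison of indices
(Lemma~\ref{lem:main}). Several other ingredients come from earlier
work, notably \cite{BS,CL,Yan}. They are credited, and proved, where they
appear.

\section{Geometric and combinatorial estimates}

For $a,b\ge0$, put
\[
 \Phi(a,b)=(a^{1/d}+b^{1/d})^d.
\]
This function is symmetric and homogeneous of degree one. By the binomial
theorem, $\Phi(a,b)-a-b$ is nondecreasing in each variable. Let $\F$ be
the algebraic closure of $\Q$. We quote three classical results.

\begin{itemize}
\item \emph{The Brunn--Minkowski inequality} \cite{Gardner}. Nonempty
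compact sets $X,Y\subseteq\R^d$ satisfy
$\vol(X+Y)\ge\Phi(\vol X,\vol Y)$.
\item \emph{The Pl\"unnecke--Ruzsa inequality} \cite{Ruzsa,GMR}. If
$X,B_1,\ldots,B_h$ are finite nonempty subsets of an abelian group and
$|X+B_i|\le K_i|X|$ for each $i$, then
$|B_1+\cdots+B_h|\le K_1\cdots K_h|X|$.
\item \emph{Macaulay's bound} \cite{Macaulay}. If a family of forms of
degree $k\ge1$ in $\F[x_1,\ldots,x_d]$ has no common zero other than $0$,
then the ideal it generates contains all forms of degree greater than
$d(k-1)$. (Indeed, $d$ general linear combinations of the forms are a
regular sequence, and the quotient by them has Hilbert series
$(1+t+\cdots+t^{k-1})^d$.)
\end{itemize}

For a finite set $X\subseteq\Q^d$, let $V(X)$ be the space of formal
power series in $z=(z_1,\ldots,z_d)$ of the form
\begin{equation}\label{eq:series}
 f=\sum_{x\in X}c_xe^{x\cdot z}
 =\sum_{\alpha\in\Z_{\ge0}^d}\Bigl(\sum_{x\in X}c_xx^\alpha\Bigr)
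   \frac{z^\alpha}{\alpha!},\qquad c_x\in\F.
\end{equation}
Every function on $X$ is the restriction of a polynomial, so $f=0$ only
if all $c_x$ vanish. Hence $\dim V(X)=|X|$. The space $V(X)$ is closed
under partial derivatives, and $V(X)V(Y)\subseteq V(X+Y)$.

The \emph{lowest part} of a nonzero series is its nonzero homogeneous
part of least degree, and this degree is its \emph{order}. Series whose
lowest parts are linearly independent are themselves linearly
independent. The lowest parts of the series in $V(X)$ were introduced
into interpolation theory by de Boor and Ron \cite{dBR}.

\begin{lemma}\label{lem:order}
Let $\T\in\mathrm{GL}_d(\Q)$ have no invariant subspace in $\Q^d$ other
than $\{0\}$ and $\Q^d$. Let $A\subseteq\Q^d$ satisfy $|A|=n\ge1$ and
$|A+\T A|\le Kn$. Then every nonzero series in $V(A)$ has order at most
$dK^dn^{1/d}$.
\end{lemma}

\begin{proof}
Put $k=\lfloor K^dn^{1/d}\rfloor\ge1$. We have $|A+\T^jA|\le K^jn$ for
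all $j\ge1$, by induction and the Pl\"unnecke--Ruzsa inequality with
$X=\T^jA$, $B_1=A$ and $B_2=\T^{j+1}A$. The same inequality with $X=A$
now gives
\begin{equation}\label{eq:PR}
 |\T^{j_1}A+\cdots+\T^{j_d}A|\le K^{d^2}n<(k+1)^d
 \qquad(1\le j_1,\ldots,j_d\le d).
\end{equation}

For $g\in\F[x_1,\ldots,x_d]$ of degree at most $k$, let $g^*$ be its
homogeneous part of degree $k$. Let $J$ be the set of all $g^*$ for which
$g$ vanishes on $A$, and let $Z\subseteq\F^d$ be the common zero set of
$J$. We claim that $Z=\{0\}$.

Suppose not. The span $U$ of $\T Z\cup\cdots\cup\T^dZ$ is then nonzero,
and it is $\T$-invariant by the Cayley--Hamilton theorem. Since $A$ and
$\T$ are rational, every automorphism of $\F$ preserves $J$, $Z$ and $U$.
The reduced echelon basis of $U$ is therefore rational, and the
hypothesis on $\T$ forces $U=\F^d$. Thus $\F^d$ has a basis
$u_1,\ldots,u_d$ with $u_i=\T^{j_i}y_i$, where $y_i\in Z$ and
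$1\le j_i\le d$.

Fix $i$. On polynomials of degree at most $k$, the linear functional
$g\mapsto g^*(y_i)$ is zero whenever $g$ vanishes on $A$. It can
therefore be written as $g\mapsto\sum_{a\in A}c_ag(a)$. Taking $g$ to be
a monomial and using \eqref{eq:series}, we see that
$\sum_ac_ae^{a\cdot z}$ has lowest part $(y_i\cdot z)^k/k!$. After a
linear change of variables, we obtain a series in $V(\T^{j_i}A)$ with
lowest part $(u_i\cdot z)^k/k!$. By differentiating and rescaling, we
obtain one with lowest part $(u_i\cdot z)^m$ for each $0\le m\le k$.

Multiplying such series shows that each of the polynomials
\[
 (u_1\cdot z)^{m_1}\cdots(u_d\cdot z)^{m_d}
 \qquad(0\le m_1,\ldots,m_d\le k)
\]
is the lowest part of a series in $V(\T^{j_1}A+\cdots+\T^{j_d}A)$. These
$(k+1)^d$ polynomials are linearly independent. This contradicts
\eqref{eq:PR} and proves the claim.

Each member of $J$ agrees on $A$ with a polynomial of degree less than
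$k$. By Macaulay's bound, every form of degree greater than $d(k-1)$
therefore agrees on $A$ with a polynomial of smaller degree. Hence every
function on $A$ is the restriction of a polynomial of degree at most
$d(k-1)$. By \eqref{eq:series}, a series in $V(A)$ with no terms of
degree at most $d(k-1)$ is zero.
\end{proof}

We next replace sets by the least exponents of their series. These
exponents behave well under addition, as is familiar from
Newton--Okounkov bodies \cite{KK}; for finite point sets see Gundlach
\cite{Gundlach}. The passage from down-sets to volumes follows Green and
Tao \cite{GT} and \cite[Lemma 2.1]{CL}.

\begin{lemma}\label{lem:BM}
Under the hypotheses of Lemma~\ref{lem:order}, all nonempty sets
$X,Y\subseteq A$ satisfy
\[
 |X+\T Y|\ge\Phi(|X|,|Y|)-O_{d,K}(n^{1-1/d}).
\]
\end{lemma}

\begin{proof}
Order $\Z_{\ge0}^d$ by the sum of the coordinates, breaking ties
lexicographically. For a nonzero series $f$, let $\nu(f)$ be the least
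exponent that occurs in $f$. For finite $W\subseteq\Q^d$, put
$E(W)=\{\nu(f):0\ne f\in V(W)\}$. Gaussian elimination gives
$|E(W)|=\dim V(W)=|W|$. If the $i$th coordinate of $\nu(f)$ is positive,
then decreasing it by one gives $\nu(\partial f/\partial z_i)$. So $E(W)$
is a \emph{down-set}: it is closed under decreasing a positive coordinate
by one.

The set $S=E(X)+E(\T Y)$ is also a down-set. Since
$\nu(fg)=\nu(f)+\nu(g)$, it lies in $E(X+\T Y)$, and so
$|S|\le|X+\T Y|$. Lemma~\ref{lem:order}, applied to $A$ and to $\T A$,
shows that $S\subseteq[0,2m]^d$, where $m=dK^dn^{1/d}$.

Because $S$ is a down-set, a point of $S+[0,2]^d$ with all coordinates at
least $1$ belongs to $S+[1,2]^d$. The remaining points of $S+[0,2]^d$ lie
in $d$ slabs, each of volume $(2m+2)^{d-1}$. The Brunn--Minkowski
inequality for $E(X)+[0,1]^d$ and $E(\T Y)+[0,1]^d$ now gives
\[
 \Phi(|X|,|Y|)\le\vol(S+[0,2]^d)\le|X+\T Y|+d(2m+2)^{d-1}.\qedhere
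\]
\end{proof}

The last lemma of this section is a version of \cite[Lemma 2.3]{Yan}.
The comparison with the least entry goes back to
\cite[proof of Lemma 4.2]{CL}, and the idea of exploiting the quadratic
loss is Yan's.

\begin{lemma}\label{lem:array}
Let $(c_{ij})$ be an $r\times s$ array of nonnegative numbers with row
sums $a_i$, column sums $b_j$ and total $N>0$. If $\eta\ge0$ and
$\Phi(a_i,b_j)\le\Phi(r,s)c_{ij}+\eta N$ for all $i,j$, then
\[
 \sum_{i,j}\Phi(a_i,b_j)\ge\bigl(\Phi(r,s)-O_{d,r,s}(\eta^2)\bigr)N.
\]
\end{lemma}

\begin{proof}
We may assume that $N=1$ and that $\eta$ is small. Let $m$ be the least
entry. Since $a_i\ge sm$ and $b_j\ge rm$, we have
\[
 (a_i-sm)+(b_j-rm)\le\Phi(a_i,b_j)-\Phi(sm,rm)
 \le\Phi(r,s)(c_{ij}-m)+\eta.
\]
So if one entry is $m+O(\eta)$, then so is every entry in its row and in
its column. Starting from a least entry, we reach all entries in two
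steps. Hence $a_i=1/r+O(\eta)$ and $b_j=1/s+O(\eta)$. Now apply Taylor's
theorem to $\Phi$ at $(1/r,1/s)$. The linear terms cancel when we sum
over $i,j$, and $rs\,\Phi(1/r,1/s)=\Phi(r,s)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

If $d=1$ and one of $\Li,\Lj$ is zero, then the other is $\pm1$ and there
is nothing to prove. If $d\ge2$, then neither matrix is singular, since
a line in the kernel of one of them would violate irreducibility. We may
therefore assume that $p,q\ge1$, and put
\[
 \T=\Li^{-1}\Lj,\qquad H=\Phi(p,q).
\]
Then $|\Li A+\Lj A|=|A+\T A|$. If $\T U\subseteq U$, then both $\Li$ and
$\Lj$ map $U$ into $\Li U$, so $\T$ satisfies the hypothesis of
Lemma~\ref{lem:order}. From now on, the constants implied by $O$ and
$\gg$ depend only on $d,p,q$ and on any parameter shown as a subscript.

Coprimality enters only through the following lemma.

\begin{lemma}\label{lem:index}
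Every nonzero subgroup $\Lambda$ of $\Z^d$ satisfies
\[
 [\Lambda:\Lambda\cap\T\Lambda]\ge q,\qquad
 [\Lambda:\Lambda\cap\T^{-1}\Lambda]\ge p.
\]
\end{lemma}

\begin{proof}
By symmetry it is enough to treat the first index, and we may assume that
it is finite. The rational span of $\Lambda$ is then $\T$-invariant, so
$\Lambda$ has rank $d$. Put $\Gamma=\Li\Lambda+\Lj\Lambda$, and choose
$P,Q\in\mathrm{GL}_d(\Q)$ with $Q\Z^d=\Lambda$ and $P\Gamma=\Z^d$. Both
matrices $P\mathcal L_iQ$ are integral, so coprimality gives
\[
 [\Lambda:\Lambda\cap\T\Lambda]=[\Lambda+\T\Lambda:\T\Lambda]
 =[\Gamma:\Lj\Lambda]=|\det(P\Lj Q)|\ge q.\qedhere
\]
\end{proof}

For a finite nonempty set $X\subseteq\Z^d$, let $\gen X$ be the group
generated by the differences of elements of $X$. The \emph{rows} of $X$
are its nonempty intersections with cosets of $\T\gen X$. The
\emph{columns} of $X$ are its nonempty intersections with cosets of
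$\T^{-1}\gen X$. A \emph{cell} is the intersection of a row and a column.
If $x+\T y=x'+\T y'$ with $x,y,x',y'\in X$, then $x-x'\in\T\gen X$ and
$y-y'\in\T^{-1}\gen X$. Therefore
\begin{equation}\label{eq:partition}
 |X+\T X|=\sum_{R,C}|R+\T C|,
\end{equation}
where $R$ runs over the rows and $C$ over the columns of $X$.

For fixed lattices, this decomposition is used in \cite{BS,CL,Yan}. So is
the principle, which underlies Step 2 below, that a missing residue class
creates many new sums. Letting the lattice depend on $X$ is what allows
us to dispense with the normalizations and lattice lemmas of those
papers.

The next lemma says that a set which expands almost as little as any of
its subsets must expand by a factor of nearly $H$.

\begin{lemma}\label{lem:main}
There is a constant $M=M(d,p,q)\ge1$ with the following property. Let
$0\le\kappa\le H$ and $\eps\ge0$. Suppose that $A\subseteq\Z^d$ has
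$n\ge1$ elements, that $|A+\T A|\le(\kappa+\eps)n$, and that
\begin{equation}\label{eq:subsets}
 |X+\T X|\ge\kappa|X|-\eps n\qquad\text{for all }X\subseteq A.
\end{equation}
Then $|A+\T A|\ge Hn-M(\eps^2n+n^{1-1/d})$.
\end{lemma}

\begin{proof}
Replacing $\eps$ by $\max(\eps,n^{-1/d})$ preserves the hypotheses and at
most doubles the error term, so we may assume that $\eps\ge n^{-1/d}$. We
may also assume that $\eps$ is small in terms of $d,p,q$, since otherwise
the conclusion is trivial for large $M$. In particular, $n\ge2$.

\smallskip
\emph{Step 1: all cells are large.} For $t\ge1$, call $X\subseteq A$
\emph{$t$-tight} if $|X|\ge n/t$ and $|X+\T X|\le\kappa|X|+t\eps n$.
Suppose that $X$ is $t$-tight and that $\eps$ is small in terms of $t$
and $H$. We show that $X$ has $O_t(1)$ rows and columns, and that each
row $R$ and column $C$ satisfy
\begin{equation}\label{eq:cells}
 |R+\T C|\le\kappa|R\cap C|+O_t(\eps n),\qquad |R\cap C|\gg_t n.
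\end{equation}

Since $|R+\T C|\ge\max(|R|,|C|)$, each row and each column contributes at
least $|X|$ to \eqref{eq:partition}. Hence there are $O_t(1)$ of them.
The numbers $|R+\T C|-\kappa|R\cap C|$ have sum at most $t\eps n$ by
\eqref{eq:partition}, and each is at least $-\eps n$ by
\eqref{eq:subsets} for $R\cap C$. This proves the first estimate in
\eqref{eq:cells}, which in turn gives
\[
 H|R\cap C|\ge\max(|R|,|C|)-O_t(\eps n).
\]
Taking $R$ to be a largest row, we find that every column has size
$\gg_t n$. The same inequality then shows that every cell has size
$\gg_t n$.

The set $A$ is $1$-tight, so its cells are $O(1)$-tight by
\eqref{eq:cells}. We shall use Step 1 only for $A$ and for the cells of
$A$, and may therefore drop the subscript $t$.

\smallskip
\emph{Step 2: each cell of $A$ has at least $q$ rows and $p$ columns.}
Let $B=R\cap C$ be a cell of $A$, and fix $b\in B$. By \eqref{eq:subsets}
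and \eqref{eq:cells}, all but $O(\eps n)$ elements of $R+\T C$ lie in
$B+\T B$. If $R'$ is a row of $B$ and $c\in C$, then $R'+\T c$ is a
subset of $R+\T C$, and it has size $\gg n$ by Step 1 for $B$. As $\eps$
is small, $R'+\T c$ meets $B+\T B$. Hence $R'+\T(c-b)$ meets
$B+\T\gen B$.

Let $\overline B$ be the image of $B$ in $\Q^d/\T\gen B$, so that
$|\overline B|$ is the number of rows of $B$. We have shown that the
finite set $\overline B$ is preserved by translation by $\T(c-b)$ for
every $c\in C$. These vectors generate $\T\gen C$. Thus $\overline B$ is
a union of cosets of $\T\gen C/\T\gen B$, and
\[
 |\overline B|\ge[\gen C:\gen B].
\]
Put $\Lambda=\gen A$ and consider the natural map
$\gen C\to\Lambda/(\Lambda\cap\T\Lambda)$. It is onto, because $C$ meets
every row of $A$ by Step 1. Its kernel contains $\gen B$, because $B$
lies in one row of $A$. Lemma~\ref{lem:index} therefore gives
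$[\gen C:\gen B]\ge q$, and $B$ has at least $q$ rows. Exchanging $\Li$
and $\Lj$ replaces $\T$ by $\T^{-1}$ and rows by columns, so $B$ also has
at least $p$ columns.

\smallskip
\emph{Step 3: summation.} Let $B$ be a cell of $A$, with rows
$R_1,\ldots,R_r$ and columns $C_1,\ldots,C_s$. By Steps 1 and 2, we have
$|B|\gg n$, $r,s=O(1)$ and $\kappa\le H\le\Phi(r,s)$. Apply
Lemma~\ref{lem:BM} to $A$ with $K=H+1$, and then \eqref{eq:cells} to $B$.
Since $n^{1-1/d}\le\eps n$, we obtain
\[
 \Phi(|R_i|,|C_j|)\le|R_i+\T C_j|+O(n^{1-1/d})
 \le\Phi(r,s)|R_i\cap C_j|+O(\eps|B|).
\]
So Lemma~\ref{lem:array} applies to the array $(|R_i\cap C_j|)$ with
$\eta=O(\eps)$. Together with \eqref{eq:partition}, it gives
\[
 |B+\T B|\ge\sum_{i,j}\Phi(|R_i|,|C_j|)-O(n^{1-1/d})
 \ge H|B|-O(\eps^2n+n^{1-1/d}).
\]
By \eqref{eq:partition} again, $|A+\T A|\ge\sum_B|B+\T B|$, where $B$
runs over the $O(1)$ cells of $A$. The lemma follows.
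\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first obtain a rough bound by raising the coefficient in small steps,
as in \cite{BS,Shakan}. Put $\eps=1/(4M)$, and suppose that
$0\le\kappa\le H-2\eps$ and
\begin{equation}\label{eq:rough}
 |X+\T X|\ge\kappa|X|-D\qquad\text{for all finite }X\subseteq\Z^d.
\end{equation}
Let $N=\max(D/\eps,\eps^{-2d})$. If a set $X$ with $|X|\ge N$ satisfied
$|X+\T X|\le(\kappa+\eps)|X|$, then Lemma~\ref{lem:main} would give
$\kappa+\eps\ge H-2M\eps^2=H-\eps/2$, which is false. Hence
\eqref{eq:rough} also holds with $(\kappa+\eps,HN)$ in place of
$(\kappa,D)$. Starting from $\kappa=D=0$, we reach $\kappa>H-2\eps$ in at
most $H/\eps$ steps. Thus there is a constant $D=D(d,p,q)$ such that
\begin{equation}\label{eq:deficit}
 \Delta(X):=H|X|-|X+\T X|\le\frac{|X|}{2M}+D
\end{equation}
for all finite $X\subseteq\Z^d$.

Now let $A\subseteq\Z^d$ be finite and nonempty, and choose
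$A'\subseteq A$ with $\Delta(A')$ as large as possible. A single point
has $\Delta=H-1>0$, so $A'$ is nonempty. Write $n=|A'|$ and
$\Delta(A')=\eta n$, where $0<\eta\le H$. By its choice, $A'$ satisfies
the hypotheses of Lemma~\ref{lem:main} with $\kappa=H$ and with $\eta$ in
place of $\eps$. That lemma and \eqref{eq:deficit} give
\[
 \eta n\le M\eta\cdot\eta n+Mn^{1-1/d}
 \le\tfrac12\eta n+MHD+Mn^{1-1/d}.
\]
Therefore $\Delta(A)\le\eta n\le2MHD+2M|A|^{1-1/d}$, as required.
\end{proof}

\begin{remark}
As noted in \cite{Yan}, the theorem extends to finite sets
$A\subseteq\R^d$ with the same constant. To see this, choose a
$\Q$-linear map $\R\to\Q$ that is injective and integer-valued on the
finite set of coordinates of points of $A$ and of $\Li A+\Lj A$. Applied
coordinatewise, it commutes with $\Li$ and $\Lj$. It therefore carries
$A$ into $\Z^d$ without changing $|A|$ or $|\Li A+\Lj A|$.
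\end{remark}

\end{document}
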